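# The multicolour star-forest conjecture is false, but holds for large stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi, Javadi, Kamranian and Raeisi conjectured an exact formula for the size Ramsey number of $q$ star forests, extending a 1978 conjecture of Burr, Erdős, Faudree, Rousseau and Schelp. We disprove their conjecture for every $q\ge 60$ and show that the formula can be too large by $\Omega(q^2)$. We also prove that the formula is correct, for any number of colours, whenever every star has at least $100$ edges.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. We write $G\to(F_1,\dots,F_q)$ if every $q$-colouring of $E(G)$ contains, for some $i$, a copy of $F_i$ in colour $i$. The size Ramsey number $\hat r(F_1,\dots,F_q)$ is the least number of edges of such a graph $G$.

Consider star forests
$$F_i=\bigsqcup_{j=0}^{s_i}K_{1,\,a_{i,j}+1},\qquad a_{i,0}\ge\dots\ge a_{i,s_i}\ge0 .$$
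Put $r=1+\sum_i s_i$, and define
$$L_k=1+\max\Big\{\sum_{i=1}^q a_{i,j_i}:\ 0\le j_i\le s_i,\ \sum_i j_i=k\Big\},\qquad \Lambda=\sum_{k=0}^{r-1}L_k .$$

We have $\bigsqcup_k K_{1,L_k}\to(F_1,\dots,F_q)$. Indeed, going through these stars in order, each supplies the next component of some $F_i$ in colour $i$, until one forest is complete. Hence $\hat r\le\Lambda$.

**Conjecture** (Davoodi, Javadi, Kamranian and Raeisi [2, Conjecture 2]). For all star forests, $\hat r(F_1,\dots,F_q)=\Lambda$.

### Previous results

The case $q=2$ is the conjecture of Burr, Erdős, Faudree, Rousseau and Schelp [1], also known as Erdős Problem 561. They proved it for uniform forests, in which all components are equal. Further cases are due to Győri and Schelp [5], Davoodi et al. [2] and You [10]. Jiang et al. [6] recently reported an AI-generated manuscript claiming the whole case $q=2$. We do not use that result.

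For general $q$, Zhang [11] proved the formula for uniform forests, and Fu, Luo and Ni [4] determined the extremal graphs in that case. Davoodi et al. [2] note that their methods give several more multicolour cases. These include the case where every star has an odd number of edges, and cases where all forests but one are single stars or all but one are matchings.

### New results

**Theorem 1.** The conjecture is false for every $q\ge60$. More precisely:

**(a)** If $q\ge60$, $F_1=F_2=K_{1,2}$ and $F_3=\dots=F_q=K_{1,3}\sqcup2K_2$, then
$$\hat r(F_1,\dots,F_q)\le\Lambda-(q-59).$$

**(b)** For every $q\ge400$ there are star forests with $\hat r(F_1,\dots,F_q)\le\Lambda-q^2/1600$.

In these examples only two stars have an even number of edges. Thus the theorem of [2] on odd stars fails if two exceptions are allowed.

**Theorem 2.** If every component of every $F_i$ has more than $\min\{q,99\}$ edges, then $\hat r(F_1,\dots,F_q)=\Lambda$.

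Theorem 2 places no restriction on the number of colours, the number of stars, their parities or their relative sizes.

### Method

Our arguments resemble in outline the peeling strategy that Miralaei, Omidi and Shahsiah [8], building on a lemma of Pikhurko, used for a star versus a clique. They peel the host graph while retaining a weaker Ramsey property, and track the excess of the remaining core over the least possible order. Either the excess pays for the losses in the edge count, or the core is nearly tight and can be analysed directly.

In Section 2 we peel a complete graph. Positive excess is ruled out by counting edges, and zero excess by parity. In Section 4 we peel an arbitrary host. The tight cores are now almost regular subgraphs, and we show that each pays for its own losses.

### Notation and tools

We write $\nu$ for the matching number, $e(S)$ for the number of edges inside $S$, $d_S(v)$ for the number of neighbours of $v$ in $S$, and $x^+=\max\{x,0\}$. For $a=(a_1,\dots,a_q)$, a graph is *$a$-colourable* if its edges can be coloured so that colour $i$ has maximum degree at most $a_i$ for each $i$.

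We use the following published results.

- **Vizing and König.** Every graph $H$ is a union of $\Delta(H)+1$ matchings, so $e(H)\le(\Delta(H)+1)\nu(H)$. If $H$ is bipartite, $\Delta(H)$ matchings suffice.
- **Petersen.** If all $a_i$ are even and $\Delta(H)\le\sum a_i$, then $H$ is $a$-colourable. (Embed $H$ in a regular graph and take a 2-factorization.)
- **Tutte–Berge.** Every graph $G$ has a vertex set $S$ with $\nu(G)=|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $G-S$.
- **Edmonds [3].** A nonnegative edge weighting is a convex combination of matchings if it has total weight at most $1$ at each vertex and at most $(|S|-1)/2$ inside each odd set $S$.
- **Lovász, Thomassen, Wu and Zhang [7].** For odd $m\ge3$, every $(3m-3)$-edge-connected multigraph has an orientation with $d^+(v)\equiv d^-(v)\pmod m$ for all $v$.

## 2. The counterexamples

For even $b\ge2$ let $T_b=K_{1,b+1}\sqcup bK_2$. This forest has $3b+2$ vertices.

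**Lemma 3.** Let $H$ be a $T_b$-free graph with $\Delta(H)>b$. Suppose that $B\ge6b+2$, or that $b=2$ and $B=21/2$. Then there is a set $X\subseteq V(H)$ with $|X|\le b$ and
$$e(H-X)\le B(b-|X|).$$

*Proof.* Let $X$ be the set of vertices of degree at least $3b+1$. While a copy of $T_b$ is incomplete, it uses at most $3b+1$ vertices. So any of its centres lying in $X$ can be given a new leaf. It follows that $|X|\le b$.

If $X\neq\emptyset$, the same argument extends any matching of size $b+1-|X|$ in $H-X$ to a copy of $T_b$, using $X$ for the remaining centres. Hence $\nu(H-X)\le b-|X|$. Vizing's theorem gives $e(H-X)\le(3b+1)(b-|X|)$, which suffices.

Now let $X=\emptyset$, so $\Delta(H)\le 3b$. Fix a maximum matching $M$ and a vertex $v$ of maximum degree. Choose a star with $b+1$ edges at $v$, including the edge of $M$ at $v$ if there is one. It meets at most $b+1$ edges of $M$. Thus $|M|\le2b$ and $e(H)\le(6b+2)b$.

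It remains to improve this to $e(H)\le21$ when $b=2$. If $\Delta(H)\le4$, then $e(H)\le5\cdot4$. If $|M|\le3$, then $e(H)\le7\cdot3$. Otherwise $|M|=4$, and we can choose five neighbours of $v$, including its partner in $M$ if it has one. The edges of $M$ avoiding $v$ are either three edges containing at most four chosen vertices, or four edges containing at most five. In both cases some two of them together contain at most two chosen vertices. These two edges, with $v$ and three other chosen vertices, form $T_2$, a contradiction. ∎

**Proposition 4.** Let $b_3,\dots,b_q$ be positive even integers with sum $N$, and let $B$ satisfy the hypothesis of Lemma 3 for every $b_i$. Let $m_1,\dots,m_t$ be positive integers such that
$$\sum_{j=1}^t\min\{B,(m_j-D)^+\}>\frac{(2B-1-D)^2}{8}\tag{1}$$
for every even $D$ with $2\le D<2B-1$. Then
$$G:=K_{N+3}\sqcup\bigsqcup_{j=1}^tK_{1,m_j}\ \to\ (K_{1,2},K_{1,2},T_{b_3},\dots,T_{b_q}).$$

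*Proof.* Suppose a colouring avoids all the targets. Then colours 1 and 2 are matchings. Call these two colours *low*, along with each colour $i\ge3$ of maximum degree at most $b_i$. Call the other colours *high*. Put
$$D=2+\sum_{i\ge3\text{ low}}b_i .$$
Then $D$ is even, and every vertex meets at most $D$ low edges.

For each high colour $i$, take the set $X_i$ given by Lemma 3, and let $X=\bigcup X_i$. Let $K$ be the vertex set of the clique, and set
$$g=|X\setminus K|,\qquad \ell=N+2-D-|X\cap K| .$$
Then $\ell-g\ge\sum_{i\text{ high}}(b_i-|X_i|)\ge0$. By Lemma 3, $G-X$ has at most $B(\ell-g)$ high edges. The core $K\setminus X$ has $D+1+\ell$ vertices.

Suppose $\ell=0$. Then the core has no high edges, so each of its vertices meets exactly $D$ low edges inside it. In particular, colour 1 is a perfect matching of the core. This is impossible because $D+1$ is odd.

So $\ell\ge1$. Each core vertex meets at least $\ell$ high edges inside the core. Each star $K_{1,m_j}$ that avoids $X$ has at least $(m_j-D)^+$ high edges. Therefore
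$$\frac{\ell(D+1+\ell)}2+\sum_{j:\ K_{1,m_j}\text{ avoids }X}(m_j-D)^+\le B(\ell-g).$$
At most $g$ of the stars meet $X$. With $z=2B-1-D$, we obtain
$$0\le\sum_{j=1}^t\min\{B,(m_j-D)^+\}\le\frac{\ell(z-\ell)}2\le\frac{z^2}8 .$$
This forces $z\ge\ell>0$ and contradicts (1). ∎

*Proof of Theorem 1.* Take the targets of Proposition 4, and suppose every even number in $[0,N]$ is a subset sum of $b_3,\dots,b_q$. We first compute $\Lambda$.

Here $r=N+1$. In the definition of $L_k$, the set $I=\{i:j_i>0\}$ satisfies $\sum_{I}b_i\ge k$, and the corresponding value is $N+3-\sum_Ib_i$. The least subset sum that is at least $k$ is $2\lceil k/2\rceil$. Hence $L_k=N+3-2\lceil k/2\rceil$, and
$$\Lambda=\sum_{k=0}^N(N+3-k)-\frac N2=\binom{N+3}2+\frac N2 .$$
Whenever (1) holds, Proposition 4 therefore gives
$$\Lambda-\hat r\ge\frac N2-\sum_jm_j.\tag{2}$$

**(a)** Take all $b_i=2$, $B=21/2$ and $(m_j)=(19,13,13,12)$. The following table verifies (1).

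| $D$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|
| left side | 41.5 | 36.5 | 30.5 | 24.5 | 17 | 9 | 5 | 3 | 1 |
| right side | 40.5 | 32 | 24.5 | 18 | 12.5 | 8 | 4.5 | 2 | 0.5 |

By (2), $\Lambda-\hat r\ge(q-2)-57$. For example, when $q=60$ the host
$$K_{119}\sqcup K_{1,19}\sqcup2K_{1,13}\sqcup K_{1,12}$$
has $7078$ edges, while $\Lambda=7079$.

**(b)** Choose $A=2^u$ with $q/400<A\le q/200$, so $A\ge2$. Let the $b_i$ be $2,4,\dots,2^u$, followed by $q-2-u$ further copies of $A$. Every even number in $[0,N]$ is then a subset sum. Since $2+u\le2A\le q/100$, we have $N\ge0.99qA$.

Take $B=6A+2\le7A$, $t=B/2$ and all $m_j=2B$. If $z=2B-1-D>0$, then $z<2B$, and the left side of (1) is
$$\frac B2\min\{B,z+1\}>\frac z4\cdot\frac z2 .$$
So (1) holds, and (2) gives
$$\Lambda-\hat r\ge0.495qA-49A^2\ge\frac{qA}4>\frac{q^2}{1600}.\qquad∎$$

## 3. Stars with more than $q$ edges

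We first describe a colouring device used in this section and the next. Fix $k<r$ and a tuple $(j_i)$ attaining the maximum in $L_k$. Write $a_i=a_{i,j_i}$, so that $\sum a_i=L_k-1$. Since $F_i\supseteq(j_i+1)K_{1,a_i+1}$, we have:

> $(\ast)$ If $G\to(F_1,\dots,F_q)$, then every colouring of $G$ has, for some $i$, more than $j_i$ disjoint copies of $K_{1,a_i+1}$ in colour $i$.

Think of having $j_i$ *tokens* of colour $i$, and so $k$ tokens in all. Whenever we place tokens on the vertices of a set $X$, we give each edge meeting $X$ the colour of a token at one of its ends. A star of colour $i$ then either contains a vertex with a token of colour $i$, or avoids $X$. Consequently,
$$G\to(F_1,\dots,F_q)\ \text{ and }\ |X|\le k\quad\Longrightarrow\quad G-X\text{ is not $a$-colourable}.\tag{3}$$

**Lemma 5.** If $G\to((s_1+1)K_{1,q},\dots,(s_q+1)K_{1,q})$, then $\nu(G)\ge r$.

*Proof.* Suppose $\nu(G)\le\sum s_i$. Take $s_i$ tokens of colour $i$, and a set $S$ from the Tutte–Berge formula. Put a token on each vertex of $S$, and allot $c=\lfloor|C|/2\rfloor$ tokens to each component $C$ of $G-S$.

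If $c\ge1$, some colour occurs $j\ge c/q$ times among the tokens allotted to $C$. Put the other $c-j$ tokens on distinct vertices of $C$. The remaining set $W\subseteq C$ has
$$|W|\le c+j+1\le(q+1)j+1 .$$
Give all edges inside $W$ the chosen colour. The set $W$ contains at most $j$ disjoint copies of $K_{1,q}$.

All edges are now coloured, and each colour $i$ has at most $s_i$ disjoint copies of $K_{1,q}$. This is a contradiction. ∎

**Proposition 6.** If every star has at least $q+1$ edges, then $\hat r=\Lambda$.

*Proof.* We use matching deletion, as in [2]. Let $G_0=G\to(F_1,\dots,F_q)$. For $1\le t\le q$, let $M_t$ be a maximum matching of $G_{t-1}$, and obtain $G_t$ by deleting its edges.

Any colouring of $G_t$ extends to $G$ by giving $M_i$ colour $i$ for $i\le t$. Each monochromatic star has at most one edge in these matchings. Thus every $G_t$ satisfies the hypothesis of Lemma 5, and all the matchings have size at least $r$.

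Now repeatedly delete a vertex of maximum degree from $G_q$. Let $X$ consist of the first $k$ deleted vertices, where $k<r$. We claim that $\Delta(G_q-X)\ge L_k-q$.

Otherwise $\Delta(G_q-X)\le\sum a_i-q$. In $G-X$, give the edges of $M_i$ colour $i$ whenever $a_i$ is odd. The uncoloured edges form a graph of maximum degree at most $\sum_i2\lfloor a_i/2\rfloor$. By Petersen's theorem $G-X$ is $a$-colourable, contradicting (3).

Hence $e(G)\ge qr+\sum_k(L_k-q)=\Lambda$. ∎

## 4. A threshold independent of $q$

Proposition 6 proves Theorem 2 for $q\le99$. Throughout this section assume that $q\ge100$, that all $a_{i,j}\ge99$, and that $G\to(F_1,\dots,F_q)$. We must show that $e(G)\ge\Lambda$.

### 4.1. Obstructions are almost regular

The use of modular orientations to find odd factors in the next lemma follows Thomassen [9].

**Lemma 7.** Let $a_1,\dots,a_q\ge6$ and $x=\sum a_i$. If $\Delta(H)\le x$ and $2e_H(S)\le(x-6)|S|$ for all $S\subseteq V(H)$, then $H$ is $a$-colourable.

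*Proof.* Write $x=3m+\rho$ with $m$ odd and $0\le\rho\le5$. Then $m>q$. For $3m\le y\le x$ and nonempty $S$, we have
$$2e_H(S)\le y(|S|-1).\tag{4}$$
For $|S|\le y$ this holds because $H$ is simple. For $|S|>y$ it follows from $2e_H(S)\le(y-1)|S|$.

Consider a subgraph of $H$ of maximum degree at most $y$. By (4) and Edmonds' theorem, its constant weighting $1/y$ is a convex combination of matchings. Each of these matchings covers every vertex of degree $y$. So we can successively remove $\rho$ matchings from $H$ to obtain a graph $H'$ with $\Delta(H')\le3m$.

Add a new vertex, joined to each $v$ by $3m-d_{H'}(v)$ parallel edges. By (4), every nonempty $S\subseteq V(H')$ now has $3m|S|-2e_{H'}(S)\ge3m$ edges leaving it. By [7], the multigraph has an orientation with $d^+\equiv d^-\pmod m$. At an old vertex $d^++d^-=3m$, so both numbers are multiples of the odd number $m$.

Split each old vertex into three vertices of degree $m$, each a source or a sink, and discard the new vertex. The resulting graph is bipartite, so it splits into $m$ matchings. Undoing the vertex splitting decomposes $H'$ into $m$ subgraphs of maximum degree at most 3.

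Give a different one of these subgraphs to each colour with $a_i$ odd. If there are $h$ such colours, the remaining edges of $H$ have maximum degree at most $\rho+3(m-h)=x-3h$. The remaining capacities, $a_i-3$ for odd $a_i$ and $a_i$ for even $a_i$, are even and sum to $x-3h$. Petersen's theorem finishes the colouring. ∎

### 4.2. Peeling

Initially every vertex of $G$ is *active*. Vertices will become *deleted* or *frozen*. The *current degree* of an active vertex is its number of undeleted neighbours, including frozen ones.

At each step let $D$ be the largest current degree of an active vertex. Stop if no vertex is active or $D\le99q-6$. Otherwise proceed as follows.

1. If some set $C$ of active vertices has $2e(C)>(D-6)|C|$, freeze it. Call $C$ a *block* and put $D_C=D$.
2. If there is no such set, delete an active vertex $v$ of current degree $D$, and put $D_v=D$.

A deletion accounts for $D_v$ edges and a block for $e(C)$ edges, with no edge counted twice. Thus
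$$e(G)\ge\sum_{v\text{ deleted}}D_v+\sum_{C\text{ a block}}e(C).\tag{5}$$

### 4.3. The cost of a block

Fix a block $C$. Write $n=|C|$, $D=D_C$ and $\delta=\sqrt D$. Since $D\ge99q-5$, we have $\delta>99$ and $n>D-5\ge9890$. For $v\in C$ put
$$\beta(v)=D-d_C(v)\ge0,\qquad w(v)=2\beta(v)+6 .$$
Summing over $C$ gives $\beta(C)<6n$ and $w(C)<18n$.

For an integer $x\ge0$, call $Y\subseteq C$ *$x$-light* if $d_Y(v)+w(v)\le x$ for every $v\in Y$. For $U\subseteq C$, let $\sigma_x(U)$ be the least number of vertices whose removal from $U$ leaves an $x$-light set. This is nonincreasing in $x$, and
$$\sum_{x\ge0}\sigma_x(U)\le e(U)+w(U).\tag{6}$$
To see (6), repeatedly remove from $U$ a vertex maximizing its degree in the remaining set plus its weight $w$. The successive maxima are nonincreasing and sum to $e(U)+w(U)$. Moreover, $\sigma_x(U)$ is at most the number of maxima exceeding $x$.

The next lemma shows that a slight truncation removes the loss $w(C)$ from (6).

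**Lemma 8.** If $0\le c\le n-34n/\delta$, then $\sum_{x\ge0}\min\{c,\sigma_x(C)\}\le e(C)$.

*Proof.* Let $I$ be a largest $\lfloor2\delta\rfloor$-light set.

Suppose first that $|I|\le25n/\delta$. Then $\sigma_x(C)\ge c+9n/\delta$ for $0\le x\le\lfloor2\delta\rfloor$. Truncating these terms saves at least $18n>w(C)$, and (6) gives the result.

Now suppose that $|I|>25n/\delta$. We show that no truncation is needed. Put $z=\lceil6\delta\rceil\le6.1\delta$. Removing $I$ from $C$ decreases $e+w$ by
$$\sum_{v\in I}(d_C(v)+w(v))-e(I)\ge(D-\delta)|I| .$$
Since $\sigma_x(C)\le|I|+\sigma_x(C\setminus I)$, applying (6) to $C\setminus I$ gives
$$\sum_{x=0}^{D-z-1}\sigma_x(C)\le e(C)+18n-(z-\delta)|I|\le e(C)-107n.\tag{7}$$

For the other values of $x$, choose a random set $R\subseteq C$, including each vertex independently with probability $2z/D<1$. Note that $d_C(v)+w(v)=D+\beta(v)+6$. We obtain an $x$-light set as follows.

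- If $D-z\le x<D$, remove $R$ and all $v$ with $D+\beta(v)+6-d_R(v)>x$.
- If $x\ge D$, remove all $v$ with $D+\beta(v)+6>x$.

Summing over $x$, and using $\sum_v(\beta(v)+6)<12n$, we get
$$\sum_{x\ge D-z}\sigma_x(C)\le z|R|+\sum_{v\in C}\big(z+\beta(v)+6-d_R(v)\big)^++12n .$$

Let $\mu_v=\mathbb E\,d_R(v)$ and $\xi_v=\mu_v-d_R(v)$. Then $2z-\beta(v)\le\mu_v\le2z$ and $\mathbb E\,\xi_v^2\le2z$. Also
$$\big(z+\beta(v)+6-d_R(v)\big)^+\le w(v)+(\xi_v-z)^+\le w(v)+\frac{\xi_v^2}{4z}.$$
Taking expectations,
$$\sum_{x\ge D-z}\sigma_x(C)\le\frac{2z^2}Dn+18n+\frac n2+12n<106n .$$
Adding (7) completes the proof. ∎

We now choose a truncation level $c_C\le n-34n/\delta$. Let $Z=\{v\in C:\beta(v)\le23\}$. Then $|Z|\ge3n/4$, and $w\le52$ on $Z$.

**Case $\delta\le q$.** Put $c_C=\sigma_{99q}(C)$. Partition $Z$ into $P=\lceil\delta/98\rceil\le\delta/49$ parts so as to minimize the number of edges inside parts. Each vertex has at most $D/P\le98\delta$ neighbours in its own part, since otherwise moving it would improve the partition. As $98\delta+52\le99q$, every part is $99q$-light. The largest part has at least $(3n/4)(49/\delta)>34n/\delta$ vertices, as required.

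**Case $\delta>q$.** Put $t_C=\lceil n/(2\delta)\rceil$. Then $t_C\le n/200+1\le n/156$, so we may choose $W_C\subseteq Z$ with $|W_C|=78t_C$. Put
$$c_C=|C\setminus W_C|+t_C=n-77t_C .$$
Then $n/2\le c_C\le n-34n/\delta$.

### 4.4. Proof of Theorem 2

For integers $x\ge0$ define
$$f(x)=\big|\{v\text{ deleted}:D_v>x\}\big|+\sum_{C\text{ a block}}\min\{c_C,\sigma_x(C)\}.$$
The function $f$ is integer-valued and nonincreasing. By (5) and Lemma 8, $\sum_xf(x)\le e(G)$.

**Claim.** $f(L_k-1)>k$ for every $0\le k<r$.

The claim implies the theorem. Indeed, every $k$ with $L_k>x$ then satisfies $k<f(x)$, so
$$\Lambda=\sum_{x\ge0}|\{k:L_k>x\}|\le\sum_{x\ge0}f(x)\le e(G).$$

To prove the claim, take $(j_i)$, $(a_i)$ and the $k$ tokens as in Section 3. Put $x=L_k-1=\sum a_i\ge99q$, and suppose that $f(x)\le k$. We construct a colouring that violates $(\ast)$.

**Placing the tokens.** Consider the first moment at which the peeling process is about to delete a vertex with $D_v\le x$. If there is no such moment, consider the end of the process. Let $V_0$ be the active set at that moment. Call the blocks frozen and the vertices deleted before then *early*.

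Call an early block *special* if $c_C<\sigma_x(C)$. A special block has $\sqrt{D_C}>q$, because $\sigma_x(C)\le\sigma_{99q}(C)$. Distribute tokens as follows.

- Put one token on each early deleted vertex.
- In each early block that is not special, put tokens on $\sigma_x(C)$ vertices so that the remaining set is $x$-light.
- For each special block in turn, assign $t_C$ tokens of a single colour to the set $W_C$ as a whole. Then put one token on each vertex of $C\setminus W_C$.

This uses at most $f(x)\le k$ tokens. When we reach a special block, at least $c_C\ge|C|/2$ tokens remain. Some colour therefore has at least $\lceil|C|/(2q)\rceil\ge t_C$ tokens left, so the third step is possible.

Let $X$ be the set of vertices carrying an individual token, and colour the edges meeting $X$ as in Section 3. For each special block, colour all edges inside $W_C$ with the colour assigned to $W_C$. Let $H$ be the graph of uncoloured edges on $V(G)\setminus X$.

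**Colouring $H$.** We check the hypotheses of Lemma 7. All early deleted vertices lie in $X$. By the choice of $V_0$, we have $d_H(v)\le x$ for $v\in V_0\setminus X$, and
$$2e_G(S)\le(x-6)|S|\qquad\text{for all }S\subseteq V_0 .$$
If the process was about to delete a vertex, this inequality holds because step 1 was unavailable. If the process had ended, it holds because all current degrees were at most $99q-6$.

Every other vertex $v$ of $H$ lies in an early block $C$. All vertices deleted before $C$ was frozen lie in $X$. Hence
$$v\text{ has at most }\beta(v)\text{ neighbours outside }C\cup X.\tag{8}$$
Let $d'(v)$ be the degree of $v$ in $H$ inside its own block. Then
$$d'(v)+2\beta(v)\le x-6 .$$
If $C$ is not special, this is $x$-lightness. If $C$ is special, then $d'(v)=0$ and $\beta(v)\le23$.

It follows that $\Delta(H)\le x$. Moreover, every $S\subseteq V(H)$ satisfies
$$2e_H(S)\le2e_G(S\cap V_0)+\sum_{v\in S\setminus V_0}\big(d'(v)+2\beta(v)\big)\le(x-6)|S| .$$
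Lemma 7 gives an $a$-colouring of $H$, which completes the colouring of $G$.

**Counting stars.** Consider a copy of $K_{1,a_i+1}$ in colour $i$ containing no vertex with a token of colour $i$. It avoids $X$, and it does not lie in $H$. So one of its edges, and hence its centre, lies in a set $W_C$ that was assigned colour $i$.

The star has at least $101$ vertices. By (8), at most $23$ of them lie outside $W_C$, so at least $78$ lie inside. Since $|W_C|=78t_C$, at most $t_C$ disjoint stars arise in this way from $W_C$.

Thus, for each $i$, the number of disjoint copies of $K_{1,a_i+1}$ in colour $i$ is at most the number $j_i$ of tokens of that colour. This contradicts $(\ast)$, and proves the claim and Theorem 2. ∎

## 5. Concluding remarks

By (3) and Vizing's theorem, deleting any $k<r$ vertices from a host leaves maximum degree at least $L_k-1$. So $\Lambda-r\le\hat r\le\Lambda$ for all star forests. In Theorem 1(a) we have $r=2q-3$ and $\Lambda-\hat r\ge r/2-58$. The largest possible error of the formula, as a function of $r$, is therefore $\Theta(r)$.

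We have not optimized the constants $60$ and $100$. Our results do not decide the unrestricted formula for $3\le q\le59$. It would also be interesting to know whether the formula holds whenever no forest has a single-edge component.
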